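\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{definition}[equation]{Definition}
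\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{\'Etale cohomology, twists, and the universality of $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove a $p$-adic analogue of the universality theorems of Voronin and Bagchi: every power series with coefficients in the maximal ideal of $\Z_p^{\rm ab}$ is a limit of Iwasawa power series of Dirichlet characters. More generally, for a large class of even Artin characters over any totally real field, the $p$-adic $L$-functions of the twists of order $p$ approximate, up to a constant factor, every analytic function defined over their field of values. It follows that the zeroes of these functions are dense in their domain and generate $\overline\Q_p$. It also follows that, up to a factor $p$, Kummer's congruences are the only constraint modulo powers of $p$ on the values of an even Dirichlet $L$-function at the negative odd integers.
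\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a totally real number field with absolute Galois group $G_k$, $p$ an odd prime, and $\gamma_0$ a topological generator of the Galois group of the cyclotomic $\Z_p$-extension $k_\infty/k$. We write the cyclotomic character as $\omega\kappa$, with $\omega$ the Teichm\"uller character and $\kappa$ taking values in $1+p\Z_p$, and put $q_k=\kappa(\gamma_0)$. An irreducible even Artin character $\chi:G_k\to\overline\Q_p$ that does not factor through $\Gal(k_\infty/k)$ has a $p$-adic $L$-function (see \cite{DR,Wi})
\begin{equation}\label{series}
L_p(s,\chi,k)=f_\chi(q_k^{1-s}-1),\qquad s\in\B_k=\{s\in\C_p:|s|_p<|q_k-1|_p^{-1}p^{-1/(p-1)}\}.
\end{equation}
Here $f_\chi(T)$ is the Iwasawa power series of $\chi$. Its coefficients are integral for all the characters that we consider.

De Jeu and Navilarekallu \cite[Theorem~1.8]{dJN} gave a cohomological meaning to this function at every algebraic point $e$ of $\B_k$. Twist a lattice for $\chi$ by $\kappa^{1-e}$, and remove the Euler factors at the ramified primes. Then the function vanishes at $e$ precisely when the \'etale $H^2$ of the twisted lattice has positive rank, and otherwise its absolute value is given by the orders of the cohomology groups. They conjecture that this rank equals the order of vanishing \cite[Conjecture~1.9]{dJN}, and they give numerical examples in which zeroes produce unexpected $p$-adic Lie extensions. The comparison between $L$-functions and cohomology has been refined considerably since then; see \cite{DK,JN}, and \cite{Ch} for the prime $2$.

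Such comparisons do not tell us which functions $f_\chi$ occur, or where their zeroes can lie. For $k=\Q$ the main general fact is the theorem of Ferrero and Washington \cite{FW} that some coefficient of $f_\chi$ is a unit. There is a random matrix heuristic for quadratic characters \cite{EJV}, and families of $2$-adic $L$-functions with a zero close to $0$ or $1$ are studied in \cite{SSW}. For complex $L$-functions the corresponding question is answered by universality. Voronin \cite{Vo} showed that vertical shifts of the Riemann zeta function approximate every non-vanishing analytic function on a small disc in the strip $1/2<\mathrm{Re}(s)<1$. Bagchi \cite{Ba} and Gonek \cite{Go} obtained the same conclusion by varying a Dirichlet character instead.

Our first result is a $p$-adic counterpart. Let $\Z_p^{\rm ab}$ be the valuation ring of the maximal Abelian extension of $\Q_p$, and $\m$ its maximal ideal.

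\begin{theorem}\label{thmQ}
Let $F$ be in $\m[[T]]$ and let $N\ge1$. Then there are infinitely many primitive even Dirichlet characters $\chi$, of conductor prime to $p$, such that $f_\chi\equiv F$ modulo $(p^N,T^N)$.
\end{theorem}

The series $f_\chi$ lie in $\Z_p^{\rm ab}[[T]]$. So their closure, for coefficientwise convergence, lies in the closed unit ball and contains the open unit ball. By \cite{FW}, no $F$ in the theorem is itself an Iwasawa power series. Unlike in the complex case, the target may have zeroes.

Theorem~\ref{thmQ} will follow from a joint universality theorem over $k$, in which one twists fixed Artin characters by characters of a fixed order.

\begin{assumption}\label{ass}
The characters $\chi_1,\dots,\chi_t$, with $t<p$, are irreducible even Artin characters of $G_k$, no two of which are conjugate over $\Q_p$. Let $\rho_i$ be a representation with character $\chi_i$, let $K$ be the field cut out by $\omega$ and all the $\rho_i$, and put $\Delta=\Gal(K/k)$. Let $S$ consist of the primes of $k$ above $p$ and those at which some $\rho_i$ is ramified. We require the following.
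\begin{enumerate}
\item The order of $\Delta$ is prime to $p$.
\item There are $g_0$ and $g_1$ in $\Gal(K/k(\mu_p))$ such that, for every $i$, the number $1$ is not an eigenvalue of $\rho_i(g_0)$ and is a simple eigenvalue of $\rho_i(g_1)$.
\item For $v$ in $S$, no $\rho_i\otimes\omega^{-1}$ has a non-zero vector fixed by a decomposition group $D_v$ at $v$.
\end{enumerate}
\end{assumption}

For a single $1$-dimensional even $\chi$, this says that $\chi$ has order prime to $p$, is not a power of $\omega$, and has no trivial zero at $s=0$. Non-Abelian cases are given in Example~\ref{exSd}.

By (1), the ring $\cO_i=\Z_p[\chi_i]$ is unramified over $\Z_p$, and $\rho_i$ is realized on an $\cO_i$-lattice $M_i$. With $\cO_{k,S}$ the ring of $S$-integers of $k$, we put
\[
r=\max_i\ \dim_{\cO_i/p}H^1(\cO_{k,S},M_i/p).
\]
Our main result is as follows.

\begin{theorem}\label{main}
Make Assumption~\ref{ass}. Let $m\ge1$, let $\zeta$ be a root of unity of order $p^m$, and put $\pi=\zeta-1$. Let $F_i$ be in $\pi^{r+3}\cO_i[\zeta][[T]]$ for $i=1,\dots,t$, and let $N\ge1$. Then there are infinitely many characters $\psi$ of $G_k$ of order $p^m$, trivial on $D_v$ for all $v$ in $S$, such that
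\[
f_{\chi_i\psi}\equiv F_i \pmod{(p^N,T^N)}\qquad\text{for } i=1,\dots,t.
\]
\end{theorem}

Nothing is assumed about $\mu$-invariants, or about the zeroes of the $f_{\chi_i}$ themselves. The exponent $r+3$ is independent of $m$ and $N$, and it cannot be replaced by anything smaller than $r$ (see Remark~\ref{sharp}). In the variable $s$ we obtain the following statements, already for $m=1$.

\begin{corollary}\label{corzero}
Let $\chi$ satisfy Assumption~\ref{ass} with $t=1$, and put $E=\Q_p(\chi,\zeta)$. Let $\D=\{|s|_p\le\varrho\}$ be a disc in $\B_k$, with $\varrho\ge1$ in $p^{\Q}$, and let $\psi$ run through the characters of $G_k$ of order $p^m$.
\begin{enumerate}
\item If $g$ in $E[[s]]$ converges on $\D$ and $\delta>0$, then there is a $c$ in $E^\times$ such that, for infinitely many $\psi$,
\[
|c\,L_p(s,\chi\psi,k)-g(s)|_p<\delta\qquad\text{for all $s$ in $\D$.}
\]
\item Let $Z$ be a finite multiset of algebraic points of $\D$ that is stable under $\Gal(\overline\Q_p/E)$. Then $Z$ is approximated arbitrarily closely by the multiset of all zeroes in $\D$ of some $L_p(s,\chi\psi,k)$. In particular, the zeroes of these functions are dense in $\B_k$.
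\item Every finite extension of $E$ is of the form $\Q_p(e)$, with $e$ a zero of some $L_p(s,\chi\psi,k)$.
\end{enumerate}
\end{corollary}

So there is no common zero-free region, and no closed set that could play the role of a critical line, even for Kubota--Leopoldt $L$-functions of characters of order $2p$. The joint statement in Theorem~\ref{main} also has an application to classical $L$-functions. If $\eta$ is a non-trivial even Dirichlet character of conductor prime to $p$, then Kummer's congruences say that the numbers $(1-\eta(p)p^{n-1})L(1-n,\eta)$ are the moments of an integral measure on $\Z_p^\times$. This has a converse.

\begin{corollary}\label{corkummer}
Let $\mu$ be a measure on $\Z_p^\times$ with values in $p\Z_p$, and let $N\ge1$. Then there are infinitely many primitive even Dirichlet characters $\eta$, of conductor prime to $p$, such that
\[
(1-\eta(p)p^{n-1})L(1-n,\eta)\equiv\int z^n\,d\mu(z)\pmod{p^N}\qquad\text{for all even } n\ge2.
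\]
\end{corollary}

We do not settle \cite[Conjecture~1.9]{dJN}, but Corollary~\ref{corconj} shows that its analogue modulo $p^N$ fails for every $N$. We also do not treat $p=2$ or twists of the powers of $\omega$, we do not decide which series with a unit coefficient are limits, and we give no density for the characters $\psi$.

The proof runs as follows. The main conjecture expresses $f_{\chi\psi}$ as a determinant, up to a unit. We first let $\psi$ ramify at no more than $r+2$ carefully chosen primes, so that modulo $(p^N,T^N)$ the determinant becomes a power of $\pi$ times a single matrix entry, itself divisible by $\pi$. We then twist at many further primes, at which the local cohomology vanishes. The entry becomes a polynomial in one variable for each of these primes, and a triple product computation shows that its multilinear coefficients can be prescribed modulo $\pi$. We know nothing about its other coefficients, or about the unit. Nevertheless, an exponential sum estimate shows that the multilinear coefficients suffice to reach the target.

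Several ingredients come from earlier work. The local conditions at the first set of primes are the transverse conditions of Mazur and Rubin \cite{MR1}; related matrices occur in Kurihara's work \cite{Ku}. The primes in the second set are the silent primes of \cite{MR2}. Using two primes with the same uncontrollable invariant is a device of Khare, Larsen and Ramakrishna \cite{KLR}. The idea that higher differences of Selmer data in a family of twists are governed by Frobenius elements, and that this forces equidistribution, is due to Smith \cite{Sm}; see also \cite{KP}. Kriz and Nordentoft \cite{KN} study twists of $p$-power order through a single group ring element, as we do. The closest realization theorem in Iwasawa theory known to us is Ozaki's \cite{Oz}, for finite Iwasawa modules over a varying base field. We know of no earlier universality theorem for $p$-adic $L$-functions.

In Section~\ref{secL} we state the form of the main conjecture that we need. In Section~\ref{secSel} we choose the first set of primes, and in Section~\ref{secvar} we compute the effect of a twist at a silent prime. Section~\ref{secpol} contains the exponential sum estimate. Theorems~\ref{main} and~\ref{thmQ} are proved in Section~\ref{secproof}, and Section~\ref{secapp} contains the corollaries and some examples.

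\section{$p$-adic $L$-functions and Iwasawa theory}\label{secL}

\begin{notation}
From now on we make Assumption~\ref{ass}. We define $x:G_k\to\Z_p$ by $g|_{k_\infty}=\gamma_0^{x(g)}$. For a finite set $\Sigma\supseteq S$ of finite primes, we identify the \'etale cohomology of $\cO_{k,\Sigma}$ with the cohomology of the Galois group of the maximal extension of $k$ unramified outside $\Sigma$ and infinity. We write $f_{\chi,\Sigma}$ for the series in \eqref{series} with the Euler factors at $\Sigma$ removed. Thus $f_{\chi,\Sigma}$ is $f_\chi$ times the product, over the $v$ in $\Sigma$ not above $p$, of
\begin{equation}\label{euler}
\det\bigl(1-\Nm(v)^{-1}(1+T)^{x(\mathrm{Fr}_v)}\mathrm{Fr}_v\bigr),
\end{equation}
taken on the inertia invariants of a representation with character $\chi$.
\end{notation}

Let $B$ be a complete Noetherian local $\Z_p$-algebra with finite residue field, and $Y$ a finite free $B$-module with a continuous action of $G_k$ that is unramified outside $\Sigma$. Then $R\Gamma(\cO_{k,\Sigma},Y)$ is perfect and commutes with derived base change \cite[Proposition~1.6.5]{FK}. Since $p$ is odd, it has no cohomology above degree $2$, so $H^2$ and its Fitting ideal commute with base change. Suppose that complex conjugations act trivially on $Y$, and that the residual representation has no invariants. Then the residual $H^1$ and $H^2$ have the same dimension \cite[8.7.4]{NSW}, so the complex is represented by a square matrix $B^d\to B^d$ in degrees $1$ and $2$.

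\begin{theorem}[Wiles, Dasgupta--Kakde, Johnston--Nickel]\label{mc}
Let $\tilde k/k$ be a finite Abelian $p$-extension with group $G$, unramified outside $\Sigma$, and with $\tilde k\cap k_\infty=k$. Put $\Lambda=\cO_i[G][[T]]$, and let $g$ in $G_k$ act on $M_i\otimes_{\cO_i}\Lambda$ as $\rho_i(g)\otimes g|_{\tilde k}(1+T)^{x(g)}$. Then
\[
\Fitt_\Lambda H^2(\cO_{k,\Sigma},M_i\otimes_{\cO_i}\Lambda)=\theta_i\Lambda,
\]
where $\theta_i$ satisfies $\psi(\theta_i)=f_{\chi_i\psi,\Sigma}$ for every character $\psi$ of $G$.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the compositum of $\tilde k$, $k_\infty$ and the field cut out by $\rho_i$. It is totally real, and its Galois group over $k$ is $\mathrm{im}(\rho_i)\times G\times\Z_p$, which has an Abelian Sylow $p$-subgroup. For such extensions the equivariant Iwasawa main conjecture holds with no condition on $\mu$-invariants \cite[Theorem~1.1 and Corollary~1.2]{JN}. It concerns the Pontryagin dual of $R\Gamma(\cO_{\mathcal L,\Sigma},\Q_p/\Z_p)$, a perfect complex whose cohomology groups are $\Z_p$ and the $\Sigma$-ramified Iwasawa module $X$ of $\mathcal L$.

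The block of the Iwasawa algebra belonging to $\chi_i$ is a matrix ring over $\Lambda$. Since $\chi_i\ne1$, the module $\Z_p$ does not contribute to this block. There the conjecture says that the $\Lambda$-module $X_i=\Hom_{\mathrm{im}(\rho_i)}(M_i,X)$ has a square presentation with determinant $\theta_i$. The complex $R\Gamma(\cO_{k,\Sigma},M_i\otimes\Lambda)$ is $R\Hom_\Lambda(X_i,\Lambda)[-1]$, so its $H^2$ is presented by the transposed matrix.
\end{proof}

\begin{remark}
Theorem~\ref{thmQ} and Corollary~\ref{corkummer} use Theorem~\ref{mc} only for Dirichlet characters, where it is classical. Indeed, by \cite{FW} and Weierstrass preparation over $\cO_i[G]$, both ideals are generated by distinguished polynomials. These agree at every character of $G$ by \cite{MW}, so they are equal.
\end{remark}

\section{Cohomology with local conditions}\label{secSel}

\begin{notation}\label{not}
We fix $m$ and $N$. We also fix a finite layer $k'$ of $k_\infty/k$ such that $k'(\mu_p)$ contains $\mu_{p^m}$ and $(1+T)^{[k':k]}\equiv1$ modulo $(p^N,T^N)$. Put $\cO=\prod_i\cO_i$ and $M=\bigoplus_iM_i$, and let $\rho$ denote the action on $M$.

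A prime $q$ outside $S$ is \emph{silent} if its Frobenius in $\Delta$ is conjugate to $g_0$. A \emph{twisting datum} of length $n\ge0$ consists of distinct silent primes $q_1,\dots,q_n$ and homomorphisms $\lambda_j:G_k\to\Z/p^m$, where $\lambda_j$ is unramified outside $q_j$ and surjective on the inertia group at $q_j$. Given such a datum we put
\[
A_n=(\cO/p)[T,\eps_1,\dots,\eps_n]/(T^N,\eps_1^2,\dots,\eps_n^2),\qquad V_n=M\otimes_{\cO}A_n,
\]
where $g$ acts on $V_n$ as $\rho(g)\otimes(1+T)^{x(g)}\prod_j(1+\lambda_j(g)\eps_j)$. Let $H$ be the subgroup of $G_k$ that fixes $Kk'$ and is killed by all $\lambda_j$. Then $G_k/H=\Delta\times\Gal(k'/k)\times(\Z/p^m)^n$.

In this section $(A,V)$ stands for either $(A_n,V_n)$ or $(\cO/p,M/p)$. We put $V^*=\Hom_A(V,A\otimes\mu_p)$ and write $\langle\ ,\ \rangle$ for the pairing of $V$ with $V^*$. We fix a generator of $\mu_p$, and use it to identify $A\otimes\mu_p$ with $A$ as an $A$-module.
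\end{notation}

The ring $A$ is a product of $t$ finite local Gorenstein rings. Hence $\Hom_A(\cdot,A)$ is an exact duality on finite $A$-modules, and $V^*$ is the Cartier dual of $V$. All our objects are products of $t$ components, and the arguments below apply equally to any subset of these components.

The element $g_0-1$ is invertible on $M/p$ and on its dual, and $\Nm(q)\equiv1$ modulo $p$ if $q$ is silent. Local duality and the local Euler characteristic formula therefore give
\begin{equation}\label{silent}
H^j(k_q,V)=H^j(k_q,V^*)=0\qquad\text{for all $j$ and all silent $q$.}
\end{equation}

\begin{lemma}\label{surj}
Let $a_1,\dots,a_d$ in $H^1(k,V)$ be linearly independent over $A$, and likewise $b_1,\dots,b_d$ in $H^1(k,V^*)$. Then their restrictions to $H$ define a surjective homomorphism $H\to V^d\oplus(V^*)^d$.
\end{lemma}

\begin{proof}
The characters $\chi_i$ are even and the characters $\chi_i^\vee\omega$ are odd, so no two of these $2t$ characters are conjugate over $\Q_p$. As $p$ does not divide $\#\Delta$, the ring $\Z_p[\Delta]$ maps onto the product of the $2t$ corresponding matrix rings. The other factors of $G_k/H$ act on $V$ through the scalars $1+T$ and $1+\eps_j$, and on $V^*$ through their inverses. So $\F_p[G_k]$ maps onto $\End_A(V)\times\End_A(V^*)$.

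The image of $H$ is stable under $G_k$, hence has the form $(V\otimes_AI)\oplus(V^*\otimes_AI')$ for submodules $I$ and $I'$ of $A^d$. If $I\ne A^d$, then a non-zero linear form vanishes on $I$, so a non-trivial combination of the $a_j$ is trivial on $H$. But $H^1(G_k/H,V)=0$, because $\Delta$ has order prime to $p$ and $V^\Delta=0$. That combination is therefore zero, a contradiction. The same argument applies to $I'$.
\end{proof}

\begin{definition}
A \emph{marked prime} is a prime $\ell$ outside $S$ together with two elements of a decomposition group $D_\ell$: a Frobenius element $\varphi_\ell$ with image $(g_1,1)$ in $\Delta\times\Gal(k'/k)$, and an element $\sigma_\ell$ of the inertia group that generates its maximal pro-$p$ quotient. Whenever a marked prime is used together with a twisting datum, we require all $\lambda_j$ to vanish on $D_\ell$.
\end{definition}

For a marked prime we have $\Nm(\ell)\equiv1$ modulo $p^m$, and $D_\ell$ acts on $V$ through $g_1$. So $V$ is the direct sum of $V^{g_1}$, which is free of rank one over $A$, and a $D_\ell$-module without cohomology. We fix a basis of $M^{g_1}$ and use the dual basis for $(V^*)^{g_1}$. Then $H^1(k_\ell,V)$ and $H^1(k_\ell,V^*)$ are both identified with $\Hom(D_\ell,A)\simeq A^2$. We denote the values of a class $a$ at $\sigma_\ell$ and $\varphi_\ell$ by $a[\sigma_\ell]$ and $a[\varphi_\ell]$.

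The cup product on $H^1(k_\ell,\F_p)$ is alternating and non-degenerate. After replacing $\sigma_\ell$ by a power we may, and always shall, assume that
\begin{equation}\label{pair}
\inv_\ell(a\cup b)=a[\sigma_\ell]\,b[\varphi_\ell]-a[\varphi_\ell]\,b[\sigma_\ell].
\end{equation}

\begin{remark}\label{cheb}
For classes as in Lemma~\ref{surj}, there are infinitely many marked primes $\ell$ at which all of them are unramified, and at which the $a_j[\varphi_\ell]$ and $b_j[\varphi_\ell]$ take arbitrary prescribed values. Namely, let $\tau$ in $G_k$ lift the element $(g_1,1,0)$ of $G_k/H$. A cocycle satisfies $a(h\tau)=a(h)+a(\tau)$ for $h$ in $H$, and we apply Chebotarev's theorem to $h\tau$ for a suitable $h$.
\end{remark}

Let $L$ be a finite set of marked primes, and $Q$ a finite set of silent primes containing the $q_j$. We define
\begin{align*}
\Sel(L,V)&=\{a\in H^1(\cO_{k,S\cup L\cup Q},V): a[\varphi_\ell]=0\text{ for $\ell$ in $L$}\},\\
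\Sel^*(L,V)&=\{b\in H^1(\cO_{k,S\cup L\cup Q},V^*): b[\varphi_\ell]=0\text{ for $\ell$ in $L$},\ b|_{D_v}=0\text{ for $v$ in $S$}\}.
\end{align*}
By \eqref{silent} these groups do not depend on $Q$, and by \eqref{pair} they are defined by dual local conditions. We call $L$ \emph{acyclic} if $\Sel(L,M/p)=0$.

\begin{lemma}\label{acyclic}
\begin{enumerate}
\item $\#\Sel(L,V)=\#\Sel^*(L,V)$, and both groups vanish if and only if $L$ is acyclic.
\item Let $L$ be acyclic and let $\ell$ be a marked prime not in $L$. Then there is a unique class $a_\ell$ in $H^1(k,V)$ that has $a_\ell[\sigma_\ell]=1$ and satisfies the local conditions of $\Sel(L,V)$ away from $\ell$. Similarly there is a unique such class $b_\ell$ in $H^1(k,V^*)$ for the local conditions of $\Sel^*(L,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the formula of Greenberg and Wiles \cite[8.7.9]{NSW} for $\#\Sel/\#\Sel^*$. Neither $V$ nor $V^*$ has global invariants. The real places contribute $(\#V)^{-[k:\Q]}$. By Assumption~\ref{ass}(3) we have $H^2(k_v,V)=0$ for $v$ in $S$, so those primes contribute $(\#V)^{[k:\Q]}$. Every other prime contributes $1$. This proves the equality.

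Let $\mathfrak n$ be the radical of $A$. No subquotient of $V$ has invariants, so $H^1(\cdot,V)[\mathfrak n]=H^1(\cdot,V[\mathfrak n])$ for the global groups. Since $V[\mathfrak n]\simeq M/p$, we get $\Sel(L,V)[\mathfrak n]\simeq\Sel(L,M/p)$, which completes (1).

By global duality \cite[Theorem~2.3.4]{MR1}, the map $a\mapsto a[\sigma_\ell]$ on the Selmer group with no condition at $\ell$ has kernel $\Sel(L,V)$, and its cokernel injects into the dual of $\Sel^*(L,V)$. So it is an isomorphism onto $A$. The same holds with the two groups interchanged, and (2) follows.
\end{proof}

In the situation of Lemma~\ref{acyclic}(2) we put $d(L,\ell,V)=a_\ell[\varphi_\ell]$. Then
\begin{equation}\label{ann}
\Sel(L\cup\{\ell\},V)\simeq\{z\in A: z\cdot d(L,\ell,V)=0\},
\end{equation}
so $L\cup\{\ell\}$ is acyclic if and only if $d(L,\ell,V)$ is a unit.

\begin{remark}\label{shift}
Replacing $\varphi_\ell$ by $\varphi_\ell\sigma_\ell^j$ adds $j$ to $d(L,\ell,V)$. It does not affect \eqref{pair}, the classes $a_\ell$ and $b_\ell$, or the values of classes unramified at $\ell$. In each component at most one $j$ in $\F_p$ gives a non-unit. As $t<p$, we can always make $d(L,\ell,V)$ a unit in this way.
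\end{remark}

Chebotarev's theorem does not let us prescribe $d(L,\ell,V)$, because $a_\ell$ depends on $\ell$. We can still make it vanish for the empty twisting datum.

\begin{proposition}\label{base}
There are an acyclic set $L'$ with $\#L'\le r+1$, and a marked prime $\ell$ not in $L'$, such that $d(L',\ell,V_0)=0$. The prime $\ell$ can be taken outside any given finite set.
\end{proposition}

\begin{proof}
We first construct an acyclic set with at most $r$ elements, working with $V=M/p$ and starting from $L=\emptyset$. Let $I$ be the set of components in which $\Sel(L,V)$ is non-zero. In each of them choose non-zero classes $a$ in $\Sel(L,V)$ and $b$ in $\Sel^*(L,V)$. By Remark~\ref{cheb}, applied to the components in $I$, there is a marked prime $\ell$ at which all these classes have non-zero value on $\varphi_\ell$.

Consider a component in $I$, and a class $a'$ in that component of $\Sel(L\cup\{\ell\},V)$. The only possibly non-zero local invariant of $a'\cup b$ is $a'[\sigma_\ell]b[\varphi_\ell]$, so $a'[\sigma_\ell]=0$ by reciprocity. Hence $\Sel(L\cup\{\ell\},V)$ is contained in $\Sel(L,V)$ in this component, and it does not contain $a$. The components outside $I$ remain zero if we choose $\varphi_\ell$ as in Remark~\ref{shift}. After at most $r$ steps we reach an acyclic set $L_0$.

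Now take $V=V_0$. We choose marked primes $\ell_1,\ell_2,\dots$ outside $L_0$ and the given finite set. Write $a_j$ and $b_j$ for the classes of Lemma~\ref{acyclic}(2) attached to $L_0$ and $\ell_j$, and put $d_j=d(L_0,\ell_j,V_0)$. The $a_i$ with $i<j$ are linearly independent, as one sees by evaluating at the $\sigma_{\ell_i}$, and so are the $b_i$. By Remarks~\ref{cheb} and~\ref{shift} we can choose $\ell_j$ so that $d_j$ is a unit and
\[
a_i[\varphi_{\ell_j}]=b_i[\varphi_{\ell_j}]=d_i\qquad\text{for all } i<j.
\]
Reciprocity for $a_j\cup b_i$ then gives $a_j[\varphi_{\ell_i}]=b_i[\varphi_{\ell_j}]=d_i$.

Since $A_0$ is finite, there are $i<j$ with $d_i=d_j$. Put $L'=L_0\cup\{\ell_i\}$, which is acyclic by \eqref{ann}, and $\ell=\ell_j$. The class $a_j-a_i$ takes the value $1$ at $\sigma_\ell$, and vanishes at both $\varphi_{\ell_i}$ and $\varphi_\ell$. So it is the class attached to $L'$ and $\ell$, and $d(L',\ell,V_0)=0$.
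\end{proof}

\section{Twisting at silent primes}\label{secvar}

We begin with the existence of the characters that we need. For a finite set $\Sigma\supseteq S$, let $U_\Sigma$ be the finite group $H^1(\cO_{k,\Sigma},\mu_{p^m})$.

\begin{lemma}\label{chars}
\begin{enumerate}
\item Let $q$ be a prime outside $\Sigma$ with $\Nm(q)\equiv1$ modulo $p^m$, such that $U_\Sigma$ restricts to zero at $q$. Then there is a homomorphism $\lambda:G_k\to\Z/p^m$ that is unramified outside $q$, surjective on the inertia group at $q$, and trivial on $D_v$ for all $v$ in $\Sigma$.
\item Any family of homomorphisms $D_v\to\Z/p^m$, for $v$ in $\Sigma$, comes from a homomorphism $G_k\to\Z/p^m$ that is ramified outside $\Sigma$ only at silent primes.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use global duality \cite[Theorem~2.3.4]{MR1}. In (1), consider the classes that are trivial at $\Sigma$ and unramified outside $q$. Their image in $H^1(k_q,\Z/p^m)/H^1_{\rm ur}\simeq\Z/p^m$ is the annihilator of the image of $U_\Sigma$, hence is everything.

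For (2), it suffices to find a finite set $Q$ of silent primes outside $\Sigma$ such that $U_\Sigma$ injects into $\bigoplus_{q\in Q}H^1(k_q,\mu_{p^m})$. Let $\alpha\ne0$ be in $U_\Sigma$. Since $\omega\ne1$ we have $H^1(\Gal(Kk'/k),\mu_{p^m})=0$, so $\alpha$ is non-zero on $G_{Kk'}$. Hence $\alpha$ is non-zero on some lift of the element $(g_0,1)$ of $\Delta\times\Gal(k'/k)$. Such a lift acts trivially on $\mu_{p^m}$, and Chebotarev's theorem gives a silent prime at which $\alpha$ is non-trivial.
\end{proof}

The next result is the arithmetic core of the paper.

\begin{proposition}\label{variation}
Let $L'$ be acyclic and let $\ell$ be a marked prime not in $L'$. Suppose we are given a twisting datum of length $n$ and an element $z$ of $A_n$. Then the datum can be extended by a pair $(q_{n+1},\lambda_{n+1})$ such that
\[
d(L',\ell,V_{n+1})=d(L',\ell,V_n)+z\,\eps_{n+1}.
\]
Moreover, $\lambda_{n+1}$ can be taken to be trivial on $D_v$ for all $v$ in any given finite set.
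\end{proposition}

\begin{proof}
Write $A=A_n$ and $V=V_n$. Choose a lift $g$ of $g_0$ to $G_k$ whose profinite order is prime to $p$. It fixes $k'(\mu_p)$, and $g-1$ is invertible on $V$ and on $V^*$. So we can represent the classes $a_\ell$ and $b_\ell$ of Lemma~\ref{acyclic}(2) by cocycles $a$ and $b$ with $a(g)=0$ and $b(g)=0$.

Away from $\ell$ the classes of $a$ and $b$ satisfy dual local conditions, so $a\cup b$ has invariant zero there. By reciprocity it also has invariant zero at $\ell$. The Hasse principle for $H^2(k,\mu_p)$ now gives a continuous cochain $c:G_k\to A\otimes\mu_p$ with $\partial c=a\cup b$. Let $K'/k$ be a finite Galois extension, containing the fixed field of $H$, through whose group $a$, $b$ and $c$ factor. Let $\Sigma$ be a finite set containing $S$, $L'$, $\ell$, the $q_j$, the primes ramified in $K'$, and the given finite set.

\emph{Choice of the prime.} On $H$ the cocycles $a$ and $b$ are homomorphisms, and
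\[
c(hh')=c(h)+c(h')-\langle a(h),b(h')\rangle .
\]
By Lemma~\ref{surj} we can find $h_1$ and $h_2$ in $H$ with $b(h_1)=0$ and $a(h_2)=0$, and with $a(h_1)$ and $b(h_2)$ arbitrary. Their commutator $h=h_1h_2h_1^{-1}h_2^{-1}$ has $a(h)=0$ and $b(h)=0$. Evaluating $c$ on both sides of $h_1h_2=h\cdot h_2h_1$ gives $c(h)=-\langle a(h_1),b(h_2)\rangle$. We may therefore arrange that $c(h)=z-c(g)$. Then
\[
a(gh)=0,\qquad b(gh)=0,\qquad c(gh)=z.
\]

Both $g$ and $H$ fix $\mu_{p^m}$, and on $G_{k(\mu_{p^m})}$ the elements of $U_\Sigma$ are homomorphisms to an Abelian $p$-group. They kill $g$, which has order prime to $p$, and they kill the commutator $h$. Take a prime $q$ outside $\Sigma$ whose Frobenius is $gh$ in a finite Galois extension that contains $K'$ and splits all of $U_\Sigma$. Then $q$ is silent, and Lemma~\ref{chars}(1) provides a homomorphism $\lambda$. We put $q_{n+1}=q$ and $\lambda_{n+1}=\lambda$, and below we view $\lambda$ modulo $p$.

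\emph{Computation of the variation.} The class attached to $L'$, $\ell$ and $V_{n+1}$ reduces to the class of $a$ modulo $\eps_{n+1}$, by uniqueness. So it is represented by a cocycle $a+\eps_{n+1}a'$, where $a'$ is a cochain with values in $V$. The cocycle condition reads $\partial a'=-\lambda\cup a$. Therefore
\[
w=a'\cup b-\lambda\cup c
\]
is a $2$-cocycle with values in $A\otimes\mu_p$. It is unramified outside $\Sigma\cup\{q\}$, so its invariants vanish outside that set.

For $v$ in $\Sigma$ the homomorphism $\lambda$ vanishes on $D_v$. So on $D_v$ the cochain $a'$ is a cocycle, and $w=a'\cup b$. If $v\ne\ell$ then $\inv_vw=0$, for one of the following reasons.
\begin{itemize}
\item If $v$ is in $S$ or is one of the $q_j$, then $b$ is trivial at $v$.
\item If $v$ is in $L'$, then $a'[\varphi_v]=b[\varphi_v]=0$.
\item Otherwise both $a'$ and $b$ are unramified at $v$.
\end{itemize}
At $\ell$ we have $a'[\sigma_\ell]=0$ and $b[\sigma_\ell]=1$, so $\inv_\ell w=-a'[\varphi_\ell]$ by \eqref{pair}.

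The image of $D_q$ in $\Gal(K'/k)$ is generated by $gh$. Hence $a$ and $b$ vanish identically on $D_q$, and $c$ restricts to the unramified homomorphism that sends Frobenius to $z$. As $\lambda$ is ramified at $q$ modulo $p$, we get $\inv_qw=-\inv_q(\lambda\cup c)=uz$, where $u$ in $\F_p^\times$ depends linearly on $\lambda$. We replace $\lambda$ by a unit multiple so that $u=1$. The invariants of $w$ add up to zero, so $a'[\varphi_\ell]=z$, as required.
\end{proof}

\section{Polynomials at roots of unity}\label{secpol}

Put $R=\prod_i\cO_i[\zeta][T]/(p^N,T^N)$. This is a finite ring with $R/\pi R=A_0$. We identify $A_n$ with the quotient of $R[y_1,\dots,y_n]$ by $(\pi,y_1^2,\dots,y_n^2)$, sending $y_j$ to $\eps_j$.

\begin{lemma}\label{weyl}
There are an integer $n$ and an element $P$ of the ideal $(\eps_1,\dots,\eps_n)$ of $A_n$ with the following property. For every $\Phi$ in $R[y_1,\dots,y_n]$ that maps to $P$, there are signs $s_j=\pm1$ such that
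\[
\Phi(\zeta^{s_1}-1,\dots,\zeta^{s_n}-1)=0\quad\text{in } R.
\]
\end{lemma}

\begin{proof}
Fix $h$ with $\pi^{h+1}R=0$, and let $J$ be a large integer. We index the variables by quadruples $(i,\beta,u,j)$ with $1\le j\le i\le h$, $\beta$ in $A_0$, and $1\le u\le J$. Put
\[
P=\sum_{i,\beta,u}\beta\prod_{j=1}^i\eps_{i,\beta,u,j}.
\]
Let $\Phi$ map to $P$, and write $\Phi(s)$ for its value at a vector of signs $s$. This value lies in $\pi R$. We choose $s$ uniformly at random, and estimate the mean of $\xi(\Phi(s))$ for a non-trivial character $\xi:\pi R\to\C^\times$.

Let $i$ be the largest integer such that $\xi$ is non-trivial on $\pi^iR$, so that $1\le i\le h$. Then $\bar\xi(\beta)=\xi(\pi^i\beta)$ is a non-trivial character of $A_0$. For $1\le j\le i$, let the $j$-th block consist of the variables $(i,\beta,u,j)$ for all $\beta$ and $u$. Fix the signs outside these $i$ blocks. Applying the Cauchy--Schwarz inequality once for each block gives
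\begin{equation}\label{box}
\bigl|\mathbb E\,\xi(\Phi(s))\bigr|^{2^i}\le\mathbb E\;\xi\Bigl(\sum_{e\in\{0,1\}^i}(-1)^{e_1+\dots+e_i}\,\Phi\bigl(s^{(e_1)}_1,\dots,s^{(e_i)}_i\bigr)\Bigr),
\end{equation}
where $s_j^{(0)}$ and $s_j^{(1)}$ are independent random choices of signs in the $j$-th block.

The alternating sum kills every monomial of $\Phi$ that misses a block. A monomial of degree greater than $i$ contributes an element of $\pi^{i+1}R$. Each remaining monomial is a product of one variable from each block, so modulo $\pi$ it has the same coefficient as in $P$. Also $\zeta^s-\zeta^{s'}\equiv(s-s')\pi$ modulo $\pi^2$. Hence the alternating sum is congruent modulo $\pi^{i+1}R$ to
\[
\pi^i\sum_{\beta,u}\beta\prod_{j=1}^i\bigl(s^{(0)}_{i,\beta,u,j}-s^{(1)}_{i,\beta,u,j}\bigr).
\]
The products are independent. Each takes the values $2^i$ and $-2^i$ with probability $2^{-i-1}$, and is zero otherwise. So the right-hand side of \eqref{box} equals
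\[
\prod_{\beta\in A_0}\bigl(1-2^{-i}+2^{-i}\,\mathrm{Re}\,\bar\xi(2^i\beta)\bigr)^J .
\]
Every factor lies in $[0,1]$. As $p$ is odd, $\bar\xi(2^i\beta)$ is a non-trivial $p$-th root of unity for some $\beta$. After averaging over the signs outside the blocks we find
\[
|\mathbb E\,\xi(\Phi(s))|\le\bigl(1-2^{-h}(1-\cos(2\pi/p))\bigr)^{J/2^h}.
\]
We take $J$ so large that this is less than $1/\#R$, a choice that does not depend on $\Phi$. The probability that $\Phi(s)=0$ is $(\#\pi R)^{-1}\sum_\xi\mathbb E\,\xi(\Phi(s))$, where now the trivial character is included. It is therefore positive.
\end{proof}

\section{Universality}\label{secproof}

We now put the pieces together. Take $L'$ and $\ell$ as in Proposition~\ref{base}, and put $L=L'\cup\{\ell\}$, so that $\#L\le r+2$. By Lemma~\ref{chars}(2) there is a homomorphism $\lambda_0:G_k\to\Z/p^m$ that is trivial on $D_v$ for $v$ in $S$, satisfies
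\[
\lambda_0(\sigma_v)=1\quad\text{and}\quad\lambda_0(\varphi_v)=0\qquad\text{for $v$ in $L$,}
\]
and whose other ramified primes form a set $Q_0$ of silent primes.

Take $n$ and $P$ as in Lemma~\ref{weyl}. We can write $P=\sum_{j=1}^nz_j\eps_j$ with $z_j$ in $A_{j-1}$. Since $d(L',\ell,V_0)=0$, applying Proposition~\ref{variation} $n$ times gives a twisting datum with
\begin{equation}\label{dP}
d(L',\ell,V_n)=P,
\end{equation}
in which $\lambda_1,\dots,\lambda_n$ are trivial on $D_v$ for all $v$ in $S\cup L\cup Q_0$. Put $\Sigma=S\cup L\cup Q_0\cup\{q_1,\dots,q_n\}$ and
\[
\Omega=R[y_1,\dots,y_n]/\bigl((1+y_j)^{p^m}-1:1\le j\le n\bigr).
\]
Let $Y=M\otimes_{\cO}\Omega$, where $g$ acts as $\rho(g)\otimes\zeta^{\lambda_0(g)}(1+T)^{x(g)}\prod_{j=1}^n(1+y_j)^{\lambda_j(g)}$. Then $A_n$ is a quotient of $\Omega$, and $Y\otimes_\Omega A_n=V_n$.

\begin{proposition}\label{factor}
\begin{enumerate}
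\item $\Fitt_\Omega H^2(\cO_{k,\Sigma},Y)$ is generated by $\pi^{\#L}D$, where $D$ in $\Omega$ maps to $P$ in $A_n$.
\item For every quotient ring $B$ of $\Omega$, the module $\pi H^2(\cO_{k,\Sigma},Y\otimes_\Omega B)$ is contained in a cyclic submodule.
\end{enumerate}
\end{proposition}

\begin{proof}
We may treat one component at a time, so let $\Omega$ be local, with residue field $\F$.

Let $v$ be in $L$. On $Y$ the element $\varphi_v$ acts as $\rho(g_1)$, and $\sigma_v$ acts as $\zeta$. As before, only $Y^{g_1}\simeq\Omega$ has local cohomology. This can be computed with the maximal pro-$p$ quotient of $D_v$, which has generators $\sigma_v$ and $\varphi_v$ and the single relation $\varphi_v\sigma_v=\sigma_v^{\Nm(v)}\varphi_v$ (see \cite[\S VII.5]{NSW}). The corresponding resolution represents $R\Gamma(k_v,Y)$ by a complex $\Omega\to\Omega^2\to\Omega$, whose middle term records the values of a cocycle at $\sigma_v$ and $\varphi_v$. The differentials are
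\[
z\mapsto(\pi z,0)\qquad\text{and}\qquad(z,z')\mapsto\Bigl(1-\sum_{j=0}^{\Nm(v)-1}\zeta^j\Bigr)z+(1-\zeta^{\Nm(v)})z'=-\pi z',
\]
where we used that $\Nm(v)\equiv1$ modulo $p^m$. So $R\Gamma(k_v,Y)$ has a direct summand $Z_v=[\Omega\xrightarrow{-\pi}\Omega]$ in degrees $1$ and $2$, and the projection onto it in degree $1$ is evaluation at $\varphi_v$. Define a perfect complex $C$ by the distinguished triangle
\begin{equation}\label{triangle}
C\longrightarrow R\Gamma(\cO_{k,\Sigma},Y)\longrightarrow\bigoplus_{v\in L}Z_v\longrightarrow C[1].
\end{equation}

The map $H^2(\cO_{k,\Sigma},M/p)\to\bigoplus_{v\in L}H^2(k_v,M/p)$ is surjective by the Poitou--Tate sequence, because $(M/p)^*$ has no invariants. So $C\otimes^{\mathbf L}\F$ has cohomology only in degrees $1$ and $2$. Its Euler characteristic is zero, since this holds for the other two terms of \eqref{triangle}. Hence $C$ is represented by a square matrix $X$ over $\Omega$ in degrees $1$ and $2$. By \eqref{triangle}, $R\Gamma(\cO_{k,\Sigma},Y)$ is then represented by a block triangular matrix, with diagonal blocks $X$ and $\pm\pi$ times the identity matrix of size $\#L$. The Fitting ideal is therefore generated by $\pi^{\#L}\det X$.

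Let $\overline X$ be the image of $X$ over $A_n$. Because $\pi=0$ in $A_n$, the triangle shows that $\ker\overline X=\Sel(L,V_n)$. By \eqref{ann} and \eqref{dP} this is isomorphic to the annihilator of $P$ in $A_n$. Applying $\Hom_{A_n}(\cdot,A_n)$, we see that the transpose of $\overline X$ has cokernel $A_n/(P)$. So $\det\overline X$ and $P$ generate the same ideal. In a local ring two generators of an ideal differ by a unit, and units of $A_n$ lift to $\Omega$. This proves (1).

Finally, $H^2(C\otimes^{\mathbf L}\F)$ has the same dimension as $H^1(C\otimes^{\mathbf L}\F)=\Sel(L,M/p)$, which is at most $1$ by \eqref{ann}. So $H^2(C\otimes^{\mathbf L}B)$ is cyclic. As $\pi$ kills each $H^2(Z_v\otimes B)$, part (2) follows from \eqref{triangle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\psi$ be trivial on $D_v$ for all $v$ in $S$. Then the factors \eqref{euler} for $\chi_i\psi$ at such $v$ do not depend on $\psi$, and they are units by Assumption~\ref{ass}(3). After multiplying $F_i$ by these units, it suffices to obtain the congruences with $f_{\chi_i\psi,S}$ in place of $f_{\chi_i\psi}$.

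Let $\tilde k$ be the field cut out by $\lambda_0,\dots,\lambda_n$. Its Galois group is $(\Z/p^m)^{n+1}$, and is generated by the inertia groups at $\ell,q_1,\dots,q_n$. Hence $\tilde k\cap k_\infty=k$ and Theorem~\ref{mc} applies. The module $Y$ is obtained by base change from the modules in that theorem. Let $\theta$ in $\Omega$ be the image of $(\theta_1,\dots,\theta_t)$. By Proposition~\ref{factor}(1) we have
\[
\theta=u\,\pi^{\#L}D\qquad\text{for some $u$ in $\Omega^\times$.}
\]

Since $\#L\le r+2$, the image of $(F_1,\dots,F_t)$ in $R$ can be written as $\pi^{\#L+1}F'$. Let $\Phi$ in $R[y_1,\dots,y_n]$ be a lift of $D-\pi F'u^{-1}$. It maps to $P$ in $A_n$, so by Lemma~\ref{weyl} it vanishes at $y_j=\zeta^{s_j}-1$ for suitable signs $s_j$. At this point $\theta$ takes the value $\pi^{\#L+1}F'$. On the other hand, by Theorem~\ref{mc} its value there is the image in $R$ of $(f_{\chi_i\psi,\Sigma})_i$, where
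\[
\psi=\zeta^{\lambda_0+s_1\lambda_1+\dots+s_n\lambda_n}.
\]

The character $\psi$ has order $p^m$ and is trivial on $D_v$ for $v$ in $S$. At every prime in $\Sigma\setminus S$ it is ramified while $\rho_i$ is not, so the factor \eqref{euler} equals $1$ there. Hence $f_{\chi_i\psi,S}=f_{\chi_i\psi,\Sigma}\equiv F_i$. We obtain infinitely many $\psi$ because $\ell$ can be chosen outside any finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQ}]
We may take $F$ to be a polynomial. Its coefficients then lie in the maximal ideal of $\Z_p[\mu_{p^f-1},\mu_{p^{m_0}}]$ for some $f,m_0\ge1$. Let $\chi$ be an even Dirichlet character of order $p^f-1$ and of conductor prime to $p$. It is not a power of $\omega$, and $\chi\omega^{-1}$ is ramified at all primes in $S$. So Assumption~\ref{ass} holds, with $g_1=1$. The number $r$ does not depend on $m$, whereas $|\pi|_p$ tends to $1$ as $m$ grows. For large $m\ge m_0$ the polynomial $F$ is therefore divisible by $\pi^{r+3}$, and Theorem~\ref{main} applies.
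\end{proof}

\begin{remark}\label{sharp}
Let $\psi$ be any character of order $p^m$, and let $\Sigma$ consist of $S$ and the primes at which $\psi$ is ramified. The $\pi$-torsion of the divisible module attached to $\chi_i\psi$ is $M_i/p$. So by \cite[Theorem~1.8(3)]{dJN} with $e=1$, the $\pi$-adic valuation of $f_{\chi_i\psi}(0)$ is at least $\dim H^1(\cO_{k,\Sigma},M_i/p)$. For a suitable $i$ this is at least $r$. Thus the exponent in Theorem~\ref{main} is within $3$ of the best possible one.
\end{remark}

\section{Zeroes, special values, and examples}\label{secapp}

\begin{proof}[Proof of Corollary~\ref{corzero}]
The map $s\mapsto T=q_k^{1-s}-1$ is an analytic isomorphism, defined over $\Q_p$, from $\D$ to a disc $|T|_p\le\varrho'$ with $\varrho'<1$. So for (1) we may assume that $g$ is a polynomial in $T$ over $E$. Choose $c$ such that $F=g/c$ has coefficients divisible by $\pi^{r+3}$. For $\psi$ as in Theorem~\ref{main} we have $|cf_{\chi\psi}-g|_p\le|c|_p\max(p^{-N},\varrho'^N)$ on this disc, which is less than $\delta$ for large $N$.

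For (2), let $g$ in $E[s]$ be the monic polynomial with zeroes $Z$, and take small disjoint closed discs around its zeroes. On the rest of $\D$, $|g|_p$ is bounded below by a positive constant. Apply (1) with $\delta$ less than this constant, and less than the supremum of $|g|_p$ on each small disc. Then $L_p(s,\chi\psi,k)$ has no zeroes in $\D$ outside the small discs. By the Weierstrass preparation theorem it has as many zeroes as $g$ in each of them.

For (3), write the extension as $E'=\Q_p(\alpha)$ with $|\alpha|_p\le1$, and apply (2) to the conjugates of $\alpha$ over $E$. The unique zero $e$ in a small disc around $\alpha$ is algebraic and is fixed by $\Gal(\overline\Q_p/E')$, so it lies in $E'$. If the disc is small enough, then $\alpha$ lies in $\Q_p(e)$ by Krasner's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corkummer}]
Let $\chi$ be the character of a real quadratic field in which $p$ is unramified. The $(p-1)/2$ characters $\chi\omega^j$, for even $j$ modulo $p-1$, satisfy Assumption~\ref{ass} with $g_1=1$. There are series $F_j$ in $p\Z_p[[T]]$ such that $F_j(q_\Q^n-1)=\int z^n\,d\mu(z)$ whenever $n\equiv j$ modulo $p-1$. Choose $m$ such that $\pi^{r+3}$ divides $p$. Let $\psi$ be given by Theorem~\ref{main} for the $F_j$, and put $\eta=\chi\psi$. For $n\ge2$ with $n\equiv j$ modulo $p-1$ we have
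\[
(1-\eta(p)p^{n-1})L(1-n,\eta)=L_p(1-n,\eta\omega^j,\Q)=f_{\eta\omega^j}(q_\Q^n-1).
\]
As $p$ divides $q_\Q^n-1$, this is congruent to $F_j(q_\Q^n-1)$ modulo $p^N$.
\end{proof}

We return to the conjecture of de Jeu and Navilarekallu. Let $t=1$ and $\chi=\chi_1$. For $e$ in $\Z_p$, let $M_\psi\langle1-e\rangle$ be $M\otimes_{\Z_p}\Z_p[\zeta]$ with the action multiplied by $\psi\kappa^{1-e}$. Let $\Sigma$ consist of $S$ and the primes at which $\psi$ is ramified. If $L_p(s,\chi\psi,k)$ has a zero of order $\nu$ at $e$, then \cite[Conjecture~1.9]{dJN} predicts that $H^2(\cO_{k,\Sigma},M_\psi\langle1-e\rangle)$ has rank $\nu$. In that case $\pi H^2(\cO_{k,\Sigma},M_\psi\langle1-e\rangle/p^N)$ needs at least $\nu$ generators. This conclusion does not follow from vanishing to order $\nu$ at any finite precision.

\begin{corollary}\label{corconj}
Let $e$ be in $\Z_p$, and let $\nu,N\ge1$. Then there are infinitely many $\psi$ of order $p^m$ such that
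\[
f_{\chi\psi}\equiv\pi^{r+3}(1+T-q_k^{1-e})^\nu\pmod{(p^N,T^N)}
\]
and $\pi H^2(\cO_{k,\Sigma},M_\psi\langle1-e\rangle/p^N)$ is cyclic.
\end{corollary}

\begin{proof}
Take $\psi$ from the proof of Theorem~\ref{main}. Apply Proposition~\ref{factor}(2) to the quotient $B=\cO[\zeta]/p^N$ of $\Omega$ given by $y_j\mapsto\zeta^{s_j}-1$ and $T\mapsto q_k^{1-e}-1$. Every submodule of a cyclic $B$-module is cyclic.
\end{proof}

\begin{example}
Let $k=\Q$ and $p=3$, and let $\chi$ be the quadratic character of conductor $5$. Then $L_3(-1,\chi,\Q)=4L(-1,\chi)=-8/5$ is a unit, so $r=0$ by \cite[Theorem~1.8(3)]{dJN}. Hence every series in $3\sqrt{-3}\,\Z_3[\sqrt{-3}][[T]]$ is a limit of Iwasawa power series of even Dirichlet characters of order $6$.
\end{example}

\begin{example}
Let $k=\Q(\sqrt{145})$ and $p=5$, and let $\chi$ be a character of order $4$ of the class group of $k$. It is even, so it is not $\omega^{\pm1}$, and $\chi\omega^{-1}$ is ramified above $5$. So Assumption~\ref{ass} holds. According to the computation reported in \cite[Example~6.1]{dJN}, $f_\chi$ is a unit, so that $r=0$ and $L_5(s,\chi,k)$ has no zeroes. Yet the zeroes of its twists of order $5$ are dense in $\B_k$.
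\end{example}

\begin{example}\label{exSd}
Take a totally real Galois extension of $k$ whose group is the symmetric group on $d\ge3$ letters, and let $\chi$ be the standard character of dimension $d-1$. Suppose that $p>d$, that $p$ is unramified over $\Q$ in this field, and that $p$ does not divide $\Nm(v)^{d!}-1$ for any $v$ at which $\chi$ is ramified. Then Assumption~\ref{ass} holds, with $g_0$ a $d$-cycle and $g_1$ a $(d-1)$-cycle. So Theorem~\ref{main} applies to $\chi$ for all but finitely many $p$.
\end{example}

\end{document}
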